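\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp growth at the Berger--Coburn endpoint]
{Sharp growth laws\\ for the Berger--Coburn endpoint problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

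\begin{document}
\begin{abstract}
Berger and Coburn conjectured that a Toeplitz operator $T_g$ on the Fock space over $\C^n$ is bounded exactly when the heat transform $g^{(1/4)}$ is bounded. Looi and Virtanen have shown that both implications fail. We determine the exact size of both failures. If $T_g$ is bounded, then $|g^{(1/4)}(a)|$ is at most $2^n+o(1)$ times the sum of the first $|a|^{2n}/(6^nn!)$ singular values of $T_g$, and this is sharp for every nonsummable singular value sequence. In particular, $\limsup|g^{(1/4)}(a)|/|a|^{2n}\le\|T_g\|_{\mathrm e}/(3^nn!)$ with the best constant, and no ideal strictly containing the trace class forces $g^{(1/4)}$ to be bounded. If instead $g^{(1/4)}$ is bounded, then $T_g$ applied to the normalized kernel at $a$ has norm $O(|a|^n)$. We identify the best constant here too; for $n=1$ it is given by Hedenmalm's zero packing density. Finally, we prove the conjecture for radial symbols of growth $\exp(O(|z|^{2/3}))$, and show that both implications fail for radial symbols as soon as faster growth is allowed.
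\end{abstract}
\maketitle

\section{Introduction and main results}
Let $n\ge1$ and let $dz$ denote Lebesgue measure on $\C^n$. The Fock space $F^2$ consists of the entire functions in $L^2(d\mu)$, where $d\mu=(2\pi)^{-n}e^{-|z|^2/2}\,dz$. Its normalized kernels are $k_a(z)=\exp(\frac12\sum_jz_j\overline{a_j}-\frac14|a|^2)$, and $P$ is the orthogonal projection onto it. A symbol $g$ is called admissible when every $gk_a$ lies in $L^2(d\mu)$. The Toeplitz operator $T_gf=P(gf)$ then has the dense domain $\mathcal D_g=\{f\in F^2:gf\in L^2(d\mu)\}$, and we call it bounded if it has a bounded extension. The heat transforms of $g$ are
$$
 g^{(t)}(a)=(4\pi t)^{-n}\int_{\C^n}g(w)e^{-|w-a|^2/(4t)}\,dw .
$$

Berger and Coburn \cite{BC94} showed that $\norm{T_g}$ controls $\|g^{(t)}\|_\infty$ for $1/4<t<1$ and is controlled by it for $0<t<1/4$; see \cite{BF20,DM25} for other proofs. They conjectured that at $t=1/4$ the two boundedness conditions are equivalent. A compactness version was proposed in \cite{BCI10}. The boundedness conjecture is true for nonnegative symbols \cite{BC94}, for symbols in $BMO^1$ \cite{BCI10}, and for classes of exponentials of quadratic polynomials \cite{CHS19,CHS24,Xiong}.

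In general it is false. The first counterexample is due to Looi, whose paper \cite{Looi} now contains smooth real symbols $g$ and $h$ such that $T_g$ is Hilbert--Schmidt with $g^{(1/4)}$ unbounded, while $h^{(1/4)}\in C_0(\C^n)$ with $\sup_a\norm{T_hk_a}=\infty$. Virtanen \cite[Theorem~1.1]{V} proved the sharp bound $\|g^{(1/4)}\|_\infty\le2^n\norm{T_g}_{S_1}$, where $S_p$ is the Schatten class. By category arguments he also obtained a symbol with $T_g\in\bigcap_{p>1}S_p$ and $g^{(1/4)}$ unbounded, and a counterexample to the reverse implication. These counterexamples come with no rate of growth. Our first main theorem finds the largest possible rate in each direction, together with the optimal constant.

For a bounded operator $A$, let $s_j(A)=\inf\{\norm{A-F}:\operatorname{rank}F<j\}$ be its singular values. They decrease to the essential norm $\norm A_{\mathrm e}$. Write $D(a,R)$ for the open ball, and put
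$$
 V(R)=\frac{|D(0,R)|}{(2\pi)^n}=\frac{R^{2n}}{2^nn!},\qquad
 N(a)=V\Bigl(\frac{|a|}{\sqrt3}\Bigr)=\frac{|a|^{2n}}{6^nn!}.
$$
We also need the constant $\beta_n=\limsup_{R\to\infty}\beta_n(R)$, where
\begin{equation}\label{e:beta}
 \beta_n(R)=\sup_{f\in F^2,\ \norm f\le1}\ \frac1{(2\pi)^n\sqrt{V(R)}}\int_{D(0,R)}|f(z)|e^{-|z|^2/4}\,dz .
\end{equation}
It satisfies $\sqrt\pi/2\le\beta_n\le1$ (Lemma~\ref{lem:beta}).

\begin{theorem}\label{thm:main}
\textup{(i)} If $g$ is admissible and $T_g$ is bounded, then
\begin{equation}\label{e:main}
 |g^{(1/4)}(a)|\le\bigl(2^n+o(1)\bigr)\sum_{j\le N(a)}s_j(T_g)\qquad\text{as }|a|\to\infty .
\end{equation}

\textup{(ii)} Let $s_1\ge s_2\ge\dots\ge0$ be any sequence with $\sum_js_j=\infty$, and let $\Lambda\subset\C^n$ be unbounded. There are a real-valued, real-analytic admissible symbol $g$ and an operator $A$ such that $s_j(A)\le s_j$ for all $j$, $T_g-A\in S_1$, and
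$$
 \limsup_{|a|\to\infty,\ a\in\Lambda}\ \frac{g^{(1/4)}(a)}{\sum_{j\le N(a)}s_j}=2^n .
$$

\textup{(iii)} If $g$ is admissible and $g^{(1/4)}$ is bounded, then
\begin{equation}\label{e:weighted}
 \norm{T_gf}\le C_g\norm{(1+|z|)^nf}_{L^2(d\mu)},\qquad f\in\mathcal D_g,
\end{equation}
and
\begin{equation}\label{e:reverse}
 \limsup_{|a|\to\infty}\frac{\norm{T_gk_a}}{|a|^n}\le\kappa_n\limsup_{|a|\to\infty}|g^{(1/4)}(a)|,
 \qquad \kappa_n=\frac{(3/8)^{n/2}}{\sqrt{n!}}\,\beta_n .
\end{equation}
For some real-analytic admissible $g$, both sides of \eqref{e:reverse} equal $\kappa_n$. Moreover, for every positive function $\eta$ with $\eta(r)\to0$ as $r\to\infty$, there is a real-valued admissible $g$ with $g^{(1/4)}\in C_0(\C^n)$ and $\norm{T_gk_a}\ne O(\eta(|a|)|a|^n)$.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(i)} If $g$ is admissible and $T_g$ is bounded, then
$$
 \limsup_{|a|\to\infty}\frac{|g^{(1/4)}(a)|}{|a|^{2n}}\le\frac{\norm{T_g}_{\mathrm e}}{3^nn!},
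$$
and equality holds for some real $g$ with $\norm{T_g}_{\mathrm e}=1$.

\textup{(ii)} If $g$ is admissible and $T_g\in S_p$ with $1<p<\infty$, then $g^{(1/4)}(a)=o(|a|^{2n(1-1/p)})$. No fixed rate of decay can replace the factor $o(1)$.

\textup{(iii)} Let $\mathcal I\supset S_1$ be a two-sided ideal of operators on $F^2$. Then $g^{(1/4)}$ is bounded for all admissible $g$ with $T_g\in\mathcal I$ if and only if $\mathcal I=S_1$.
\end{corollary}

\begin{remark}
(i) The choice $s_j=1/j$ gives the symbol of \cite[Theorem~1.1(ii)]{V} in a stronger form: $T_g$ is of weak trace class and $\limsup g^{(1/4)}(a)/\log|a|=2^{n+1}n$. Taking $\eta(r)=(1+r)^{-n}$ in Theorem~\ref{thm:main}(iii) recovers the reverse counterexamples of \cite{Looi,V}.

(ii) Hedenmalm's tight zero packing density \cite{Hed} is
$$
 \rho^*_\C=\liminf_{R\to\infty}\ \inf_f\frac1{\pi R^2}\int_\C\bigl(|f(z)|e^{-|z|^2}-\chi_{D(0,R)}(z)\bigr)^2\,dz ,
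$$
where $f$ ranges over polynomials. Minimizing over scalar multiples of $f$ and dilating gives $\beta_1^2=1-\rho_\C^*$. Wennman \cite{Wen} proved that $\rho_\C^*$ equals the planar zero packing density $\rho_\C$. Hence $\kappa_1^2=\frac38(1-\rho_\C)$. The value conjectured in \cite{Hed} is $\rho_\C=0.061203\ldots$; we do not evaluate $\beta_n$ here.
\end{remark}

The counterexamples in \cite{Looi,V} rely on translating symbols, which destroys radial symmetry. Our second main theorem treats radial symbols, for which the conjecture turns out to be true up to a precise threshold.

\begin{theorem}\label{thm:radial}
\textup{(i)} Let $g$ be radial and measurable, with $|g(z)|\le Ce^{C|z|^{2/3}}$ for some $C$. Then $T_g$ is bounded if and only if $g^{(1/4)}$ is bounded, and $T_g$ is compact if and only if $g^{(1/4)}\in C_0(\C^n)$.

\textup{(ii)} Let $\omega(r)\to\infty$ as $r\to\infty$. There are smooth real radial admissible symbols $g_1,g_2$ with $|g_j(z)|\le\exp(\omega(|z|)|z|^{2/3})$ such that $T_{g_1}$ is compact and $g_1^{(1/4)}$ is unbounded, while $g_2^{(1/4)}\in C_0(\C^n)$ and $T_{g_2}$ is unbounded.
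\end{theorem}

The proof of Theorem~\ref{thm:main} rests on the cone $|a-b|\le|a+b|/\sqrt3$. A Phragm\'en--Lindel\"of argument along complex hyperbolas shows that $\ip{T_gk_a}{k_b}$ is negligible outside it (Proposition~\ref{prop:cone}). Conversely, any operator that couples only points well inside the cone is exponentially close to a Toeplitz operator whose symbol is exponentially small (Proposition~\ref{prop:approx}). The quadratic phases used there are suggested by the metaplectic Toeplitz operators of \cite{CHS19,CHS24}. Three further ingredients are borrowed: the Grossmann--Royer parity formula \cite{Grossmann,Royer}, Virtanen's use of truncations of parity as test operators \cite{V}, and Looi's method of summing distant blocks and testing on kernels \cite{Looi}. Theorem~\ref{thm:radial} comes from two Laplace transforms that agree to second order and differ at third order.

\section{Parity, complex hyperbolas, and the upper bounds}

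We regard $\C^n$ as $\R^{2n}$ with its Euclidean product $x\cdot y$, and write $u^\perp$ for the image of $u$ under the complex structure of $\C^n$. For $x,y\in\R^{2n}$, the expression $x+iy$ always denotes a point of the complexification $\C^{2n}$. The product is extended bilinearly, and $z^2=z\cdot z$. Positive constants $C,\delta$ may change from line to line.

Let $W_af(z)=k_a(z)f(z-a)$, $Jf(z)=f(-z)$, and $J_a=W_aJW_a^*$. These operators are unitary, and
\begin{equation}\label{e:weyl}
 W_ak_0=k_a,\qquad W_aW_b=e^{-ia\cdot b^\perp/2}W_{a+b},\qquad JW_a=W_{-a}J .
\end{equation}
Also $|\ip f{k_b}|=|f(b)|e^{-|b|^2/4}$ and $|\ip{k_a}{k_b}|=e^{-|a-b|^2/4}$. With $(f\otimes h)u=\ip uhf$, a bounded symbol $\phi$ gives the weak integral
\begin{equation}\label{e:antiwick}
 T_\phi=(2\pi)^{-n}\int\phi(u)\,k_u\otimes k_u\,du .
\end{equation}
We use three elementary facts from \cite[Lemmas~3.1 and~3.2 and their proofs]{V}. For admissible $g$, the polynomials lie in $\mathcal D_g$; we have $|g^{(1/4)}(a)|\le2^n\norm{gk_a}$; and a bounded $A$ with $\ip{Ak_a}{k_b}=\ip{gk_a}{k_b}$ for all $a,b$ extends $T_g$.

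For admissible $g$ put $M_g(c,u)=\ip{T_gW_ck_u}{W_ck_{-u}}$, so that $|M_g(c,u)|=|\ip{T_gk_{c+u}}{k_{c-u}}|$. Multiplying out the kernels gives
\begin{equation}\label{e:M1}
 M_g(c,u)=(2\pi)^{-n}e^{-|u|^2/2}\int g(w)e^{-|w-c|^2/2+i(w-c)\cdot u^\perp}\,dw .
\end{equation}
This integral converges absolutely, so Fubini's theorem and Gaussian integration yield
\begin{align}
 M_g(c,u)&=\pi^{-n}\int g^{(1/4)}(w)e^{-|w-c|^2+2i(w-c)\cdot u^\perp}\,dw,\label{e:M2}\\
 g^{(1/4)}(a)&=\pi^{-n}\int M_g(a,u)\,du .\label{e:inversion}
\end{align}
The exponential in \eqref{e:M2} equals $\ip{J_wW_ck_u}{W_ck_{-u}}$. Thus
\begin{equation}\label{e:parity}
 \ip{T_gk_a}{k_b}=\pi^{-n}\int g^{(1/4)}(w)\ip{J_wk_a}{k_b}\,dw .
\end{equation}

The heat integral extends $g^{(1/4)}$ to an entire function on $\C^{2n}$. Since $g\in L^2(d\mu)$, Cauchy--Schwarz gives
\begin{equation}\label{e:growth}
 |M_g(c,u)|\le Ce^{(|c|^2-|u|^2)/2},\qquad |g^{(1/4)}(x+iy)|\le Ce^{|y|^2+|x|^2/3}.
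\end{equation}
Here we used that the maxima over $w$ of $\frac14|w|^2-\frac12|w-c|^2$ and $\frac14|w|^2-|w-x|^2$ are $\frac12|c|^2$ and $\frac13|x|^2$. The next lemma turns the coefficient $1/3$ into the aperture of the cone.

\begin{lemma}\label{lem:PL}
Let $F$ be entire on $\C^{2n}$ and let $p\in\N_0$. Suppose that $|F(x+iy)|\le Ce^{|y|^2+|x|^2/3}$ and $|F(x)|\le C(1+|x|)^p$ for all $x,y\in\R^{2n}$. Then
$$
 |F(x+iy)|\le C'(1+|x|)^p\exp\Bigl(\frac2{\sqrt3}|x||y|+|y|^2\Bigr).
$$
\end{lemma}
\begin{proof}
The cases $y=0$ and $|y|\ge|x|/\sqrt3$ follow from the hypotheses. Otherwise write $|x|=r\cos\theta$ and $|y|=r\sin\theta$ with $0<\theta<\pi/6$. The vectors $\xi_\pm=\frac r2(x/|x|\pm y/|y|)$ are orthogonal, and $|\xi_+|^2+|\xi_-|^2=r^2$. For $\zeta=t+i\vartheta$ with $0\le\vartheta\le\pi/6$, set
$$
 Z(\zeta)=e^\zeta\xi_++e^{-\zeta}\xi_-,\qquad Q(\zeta)=e^{2\zeta}|\xi_+|^2-e^{-2\zeta}|\xi_-|^2 .
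$$
Then $Z(i\theta)=x+iy$. With $\rho^2=e^{2t}|\xi_+|^2+e^{-2t}|\xi_-|^2$, orthogonality gives
$$
 |\re Z|=\rho\cos\vartheta,\qquad|\im Z|=\rho\sin\vartheta,\qquad\im Q=\rho^2\sin2\vartheta .
$$
Consider $f(\zeta)=F(Z(\zeta))e^{iQ(\zeta)/\sqrt3}(\cosh\zeta)^{-p}$, and note that $|\cosh\zeta|\ge\frac12\cosh t$. On $\vartheta=0$ we have $\rho\le2r\cosh t$, so $|f|\le C(1+r)^p$. On $\vartheta=\pi/6$ we have
$$
 |\im Z|^2+\tfrac13|\re Z|^2=\tfrac12\rho^2=\im Q/\sqrt3,
$$
so $|f|\le C$. Inside the strip, $|f|\le C\exp(r^2e^{2|t|})$. The strip has width $\pi/6$ and $2<6$, so the Phragm\'en--Lindel\"of theorem gives $|f(i\theta)|\le C(1+r)^p$, with $C$ independent of $x,y$. Finally, $\im Q(i\theta)=2|x||y|$ and $r\le2|x|$.
\end{proof}

\begin{proposition}\label{prop:cone}
If $g$ is admissible and $|g^{(1/4)}(x)|\le C(1+|x|)^p$ with $p\in\N_0$, then
$$
 |M_g(c,u)|\le C'(1+|c|)^p\exp\Bigl(-\frac13\Bigl(|u|-\frac{|c|}{\sqrt3}\Bigr)_+^2\Bigr).
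$$
\end{proposition}
\begin{proof}
Let $t=\frac13(|u|-|c|/\sqrt3)_+$. In \eqref{e:M2}, replace $|w-c|^2$ by $(w-c)^2$ and shift the contour by $itu^\perp/|u|$; no shift is made if $t=0$. This is allowed by \eqref{e:growth}. Lemma~\ref{lem:PL} bounds the new integrand by
$$
 C(1+|w|)^p\exp\Bigl(\frac2{\sqrt3}t|w|+2t^2-|w-c|^2-2t|u|\Bigr).
$$
Now $\frac2{\sqrt3}t|w|\le\frac2{\sqrt3}t|c|+\frac12|w-c|^2+t^2$. Integration in $w$ therefore gives the bound $C(1+|c|)^p\exp(3t^2-2t(|u|-|c|/\sqrt3))$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By \eqref{e:inversion} we may assume $T_g\ne0$. In \eqref{e:inversion}, use $|M_g|\le\norm{T_g}$ for $|u|\le2|a|$ and \eqref{e:growth} for $|u|>2|a|$. This gives $|g^{(1/4)}(a)|\le C(1+|a|)^{2n}$, so Proposition~\ref{prop:cone} applies with $p=2n$.

Let $R=|a|/\sqrt3+|a|^{1/2}$. The part of \eqref{e:inversion} with $|u|\ge R$ is then $o(1)$. By \eqref{e:antiwick},
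$$
 g^{(1/4)}(a)=2^n\Tr(X\Phi)+o(1),\qquad X=JW_a^*T_gW_a,\quad\Phi=T_{\chi_{D(0,R)}} .
$$
Here $0\le\Phi\le I$ and $\Tr\Phi=V(R)$. Put $m=\lceil V(R)\rceil$ and let $(f_j)$ be an orthonormal eigenbasis of $\Phi$. The eigenvalues lie in $[0,1]$ and have sum at most $m$. Together with Ky Fan's inequality, this gives
$$
 |\Tr(X\Phi)|\le\sup_{\#I=m}\ \sum_{j\in I}|\ip{Xf_j}{f_j}|\le\sum_{j\le m}s_j(T_g)\le\frac m{\lfloor N(a)\rfloor}\sum_{j\le N(a)}s_j(T_g).
$$
Since $m/\lfloor N(a)\rfloor\to1$ and the last sum is at least $\norm{T_g}>0$, we obtain \eqref{e:main}.
\end{proof}

For fixed $a$, the cone is a ball in the variable $b$, because
\begin{equation}\label{e:ball}
 3|a-b|^2-|a+b|^2=2\bigl(|b-2a|^2-3|a|^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}, except for sharpness]
Let $K(a,b)=\ip{T_gk_a}{k_b}$. For $f\in\mathcal D_g$,
$$
 \ip{T_gf}{k_b}=\ip f{T_{\bar g}k_b}=(2\pi)^{-n}\int K(a,b)\ip f{k_a}\,da .
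$$
Hence \eqref{e:weighted} follows once the kernel $K(a,b)(1+|a|)^{-n}$ defines a bounded operator on $L^2(\R^{2n})$. Write $a=c+u$ and $b=c-u$. The part of $K$ with $|u|>\frac23|c|$ is square integrable by Proposition~\ref{prop:cone}. On the remaining part, $|a|$, $|b|$ and $|c|$ are comparable. Split this part according to $2^j\le1+|a|<2^{j+1}$. By \eqref{e:M2} and Plancherel's theorem, $\sup_c\int|M_g(c,u)|^2\,du<\infty$, so the weighted pieces have uniformly bounded Hilbert--Schmidt norms. Their supports are disjoint in $a$ and have bounded overlap in $b$. Their sum is therefore bounded.

For \eqref{e:reverse}, fix $0<\epsilon<1/2$. Let $\Omega=D(2a,(\sqrt3+\epsilon)|a|)$ and $\Omega'=D(2a,R)$, where $R=(\sqrt3+2\epsilon)|a|$. By \eqref{e:ball}, homogeneity and compactness, $|a-b|-|a+b|/\sqrt3\ge\delta(|a|+|b|)$ for $b\notin\Omega$. Proposition~\ref{prop:cone} and \eqref{e:antiwick} give
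$$
 \norm{T_gk_a-T_{\chi_\Omega}T_gk_a}\le(2\pi)^{-n}\int_{\Omega^c}|K(a,b)|\,db=o(1).
$$
Let $\norm f\le1$ and $f_1=T_{\chi_\Omega}f$. The vector $f_1$ is an absolutely convergent superposition of kernels, and $J_wk_a$ is a unimodular multiple of $k_{2w-a}$. So \eqref{e:parity} implies
$$
 |\ip{T_gk_a}{f_1}|\le(4\pi)^{-n}\int\Bigl|g^{(1/4)}\Bigl(\frac{a+b}2\Bigr)\Bigr|\,|\ip{f_1}{k_b}|\,db .
$$
Since $|\ip{f_1}{k_b}|\le\int_\Omega e^{-|b-b'|^2/4}\,db'$, the contribution of $b\notin\Omega'$ is $o(1)$, uniformly in $f$. For $b\in\Omega'$ we have $|a+b|/2\ge|a|/10$. Applying \eqref{e:beta} to $W_{2a}^*f_1$, we get
$$
 \norm{T_gk_a}\le2^{-n}\beta_n(R)\sqrt{V(R)}\sup_{|w|\ge|a|/10}|g^{(1/4)}(w)|+o(1).
$$
Let $|a|\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Wave packets and approximation inside the cone}

For $p$ in the Schwartz class $\Scal$, the Weyl operator with symbol $p$ is $\Op(p)=\pi^{-n}\int p(w)J_w\,dw$. We use two standard facts \cite{Folland,Grossmann,Royer}. The map $\Op:\Scal\to S_1$ is continuous, and $p=\sigma_{\Op(p)}$, where $\sigma_B(w)=2^n\Tr(BJ_w)$. Clearly $\norm{\sigma_B}_\infty\le2^n\norm B_{S_1}$. By \eqref{e:parity}, $T_h=\Op(h^{(1/4)})$ whenever $h$ is admissible and $h^{(1/4)}\in\Scal$. From \eqref{e:weyl},
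\begin{equation}\label{e:cov}
 W_c\Op(p)W_c^*=\Op(p(\cdot-c)),\qquad W_u\Op(p)W_u=\Op(e^{2iw\cdot u^\perp}p).
\end{equation}

Fix $-1<\lambda\le0$, and let $E_\lambda f(z)=f(\lambda z)$ and $\gamma=(1-\lambda)/(1+\lambda)\ge1$. The Weyl symbol of $E_\lambda$ is $(1+\gamma)^ne^{-\gamma|w|^2}$; see \cite[proof of Lemma~5.1]{V}. Hence, up to a unimodular factor,
\begin{equation}\label{e:packet}
 W_{c+u}E_\lambda W_{c-u}^*=(1+\gamma)^n\Op(p_{c,u^\perp}),\qquad
 p_{c,v}(w)=e^{-\gamma|w-c|^2+2iv\cdot(w-c)} .
\end{equation}

Let $\Acal$ be the space of entire functions $h$ on $\C^{2n}$ for which all the norms
$$
 q_m(h)=\sup\bigl\{|h(x+iy)|e^{-|x|^2/4+m|x|}:x,y\in\R^{2n},\ |y|\le m\bigr\},\qquad m\ge1,
$$
are finite. This space is complete. Its elements restrict to real-analytic admissible symbols, and
\begin{equation}\label{e:local}
 \norm{hk_a}+|h^{(1/4)}(a)|\le C_nq_m(h)\qquad\text{for }|a|\le m,
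\end{equation}
because $|h(w)k_a(w)|^2e^{-|w|^2/2}\le q_m(h)^2e^{-m|w|}$.

\begin{lemma}\label{lem:packet}
Let $0<\alpha<1/\sqrt3$. There are constants $\delta,C_m>0$, depending on $\alpha$ and $\gamma$, with the following property. Whenever $|v|\le\alpha|c|$, there is $h\in\Acal$ with $h^{(1/4)}\in\Scal$ and
$$
 q_m(h)+\norm{T_h-\Op(p_{c,v})}_{S_1}\le C_me^{-\delta|c|^2}\qquad\text{for all }m .
$$
\end{lemma}
\begin{proof}
Choose a real symmetric matrix $L$ with $Lc=v$ and $\norm L\le\alpha$; a multiple of a reflection will do. Fix $0<\eta<1/2$ with $3\alpha^2<1-2\eta$. Write
$$
 e^{-(\gamma-\eta)|w|^2-iLw\cdot w}=\int\varphi(\xi)e^{i\xi\cdot w}\,d\xi .
$$
Then $|\varphi(\xi)|\le Ce^{-\delta|\xi|^2}$ uniformly in $L$, and
$$
 p_{c,v}(w)=e^{-iLc\cdot c}\int\varphi(\xi)\exp\bigl(iLw\cdot w-\eta(w-c)^2+i\xi\cdot(w-c)\bigr)\,d\xi .
$$
Let $p\in\Scal$ be the part of this integral over $|\xi|\le\epsilon|c|$, with $\epsilon>0$ chosen below. Each exponential under the integral is a translate and modulation of $e^{iLw\cdot w-\eta|w|^2}$. By \eqref{e:cov}, the corresponding Weyl operators have uniformly bounded trace norms. Therefore
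\begin{equation}\label{e:error}
 \norm{\Op(p)-\Op(p_{c,v})}_{S_1}\le Ce^{-\delta\epsilon^2|c|^2}.
\end{equation}

The function $p$ is entire, and
\begin{align*}
 |p(x+iy)|&\le C\exp\bigl((2\alpha|x|+\epsilon|c|)|y|+\eta|y|^2-\eta|x-c|^2\bigr)\\
 &\le C\exp\Bigl((1-\eta)|y|^2+\frac{(\alpha|x|+\epsilon|c|/2)^2}{1-2\eta}-\eta|x-c|^2\Bigr).
\end{align*}
The quadratic form $(\frac{\alpha^2}{1-2\eta}-\frac13)|x|^2-\eta|x-c|^2$ in $(x,c)$ is negative definite. We can thus fix $\epsilon$ so small that, for some $\delta>0$,
\begin{equation}\label{e:p}
 |p(x+iy)|\le C\exp\bigl((1-\eta)|y|^2+(\tfrac13-\delta)|x|^2-\delta|c|^2\bigr).
\end{equation}

We now reverse the heat flow. For $z\in\C^{2n}$ put
$$
 h(z)=\pi^{-n}\int_{\R^{2n}}p(x+iy)e^{(x+iy-z)^2}\,dy .
$$
By \eqref{e:p} and Cauchy's theorem, this is an entire function that does not depend on $x\in\R^{2n}$. For $z=w+iw'$ choose $x=3w/4$. Since $\frac13\cdot\frac9{16}+\frac1{16}=\frac14$,
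$$
 |h(w+iw')|\le C\exp\bigl((\tfrac14-\tfrac\delta2)|w|^2+C|w'|^2-\delta|c|^2\bigr),
$$
which gives the bound for $q_m(h)$. Choosing $x=z$ for real $z$, we find
$$
 h^{(1/4)}(a)=\pi^{-2n}\iint p(a+x+iy)e^{-|x|^2-|y|^2}\,dx\,dy=p(a).
$$
The double integral converges absolutely by \eqref{e:p}, and the last step is the mean value property. Thus $T_h=\Op(p)$, and \eqref{e:error} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $-1<\lambda\le0$ and $0<\alpha<1/\sqrt3$. Let $\nu$ be a complex measure with compact support in $\{(c,u):|u|\le\alpha|c|,\ |c|\ge r\}$, and put
$$
 B=\int W_{c+u}E_\lambda W_{c-u}^*\,d\nu(c,u).
$$
Then there is $h\in\Acal$ with $h^{(1/4)}\in\Scal$ such that, for all $m$,
$$
 q_m(h)+\norm{T_h-B}_{S_1}+\|h^{(1/4)}-\sigma_B\|_\infty\le C_m\norm\nu e^{-\delta r^2}.
$$
The constants do not depend on $\nu$ or $r$. If $B=B^*$, then $h$ can be taken real on $\R^{2n}$.
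\end{proposition}
\begin{proof}
The integrand is continuous in trace norm. So $B$ is a trace norm limit of finite sums of values of the integrand, whose coefficients have total modulus at most $\norm\nu$. Take such a sum within $\norm\nu e^{-r^2}$ of $B$, and apply \eqref{e:packet} and Lemma~\ref{lem:packet} to each term. The third estimate follows from the second because $h^{(1/4)}=\sigma_{T_h}$. If $B=B^*$, replace $h(z)$ by $\frac12(h(z)+\overline{h(\bar z)})$.
\end{proof}

\section{Extremal symbols}

We will use the following elementary fact twice. The homogeneous part of $k_u$ of degree $d$ has squared norm $e^{-x}x^d/d!$, where $x=|u|^2/2$. By the tail bound for the Poisson distribution, for fixed $\theta<1$,
\begin{equation}\label{e:poisson}
 \text{the part of $k_u$ of degree $>d$ has norm $O(e^{-\delta d})$ when }|u|^2/2\le\theta d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
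We construct inductively points $a_k\in\Lambda$ with $|a_k|\ge k$, real symbols $h_k\in\Acal$ with $h_k^{(1/4)}\in\Scal$, integers $0=l_0<l_1<\cdots$, and self-adjoint operators $A_k$ with mutually orthogonal ranges, such that
\begin{enumerate}
\item[(a)] $q_m(h_k)\le2^{-k}$ for some $m\ge\max\{k,|a_1|,\dots,|a_{k-1}|\}$;
\item[(b)] $\norm{T_{h_k}-A_k}_{S_1}\le2^{1-k}$;
\item[(c)] $\operatorname{rank}A_k\le l_k-l_{k-1}$ and $s_j(A_k)\le s_{l_{k-1}+j}$ for all $j$;
\item[(d)] $h_k^{(1/4)}(a_k)\ge2^n(1-2^{1-k})\sum_{j\le N(a_k)}s_j$ and $\sum_{j<k}|h_j^{(1/4)}(a_k)|\le1$.
\end{enumerate}

At stage $k$ let $\epsilon=2^{-k}$ and $l=l_{k-1}$. Define $r_m$ by $V(r_m)=(1-\epsilon)m$, and let $\Phi_m=T_{\chi_{D(0,r_m)}}$. Order the monomials by degree and let $P_m$ be the projection onto the span of the first $m$ of them. The operators $\Phi_m$, $P_m$ and $J$ are all diagonal in this basis. The range of $P_m$ contains the polynomials of degree at most $d_m$, where $d_m^n/n!\sim m$, so $r_m^2/2\sim(1-\epsilon)^{1/n}d_m$. By \eqref{e:antiwick} and \eqref{e:poisson},
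$$
 \norm{(I-P_m)\Phi_m}_{S_1}=(2\pi)^{-n}\int_{D(0,r_m)}\norm{(I-P_m)k_u}^2du\to0 .
$$
Fix $m_0$ such that this norm is at most $\epsilon/s_1$ for all $m\ge m_0$.

For large $a\in\Lambda$ let $m_1=\lfloor N(a)\rfloor$. Put $c_m=s_{l+m}-s_{l+m+1}$ for $m_0\le m<m_1$, and $c_{m_1}=s_{l+m_1}$. Define
$$
 B=W_aJ\sum_{m=m_0}^{m_1}c_m\Phi_m\,W_a^*,\qquad
 B'=W_aJ\sum_{m=m_0}^{m_1}c_mP_m\Phi_m\,W_a^* .
$$
Both operators are self-adjoint, and $\norm{B-B'}_{S_1}\le\epsilon$. The $j$th diagonal entry of $\sum c_mP_m\Phi_m$ lies in $[0,s_{l+j}]$ and vanishes for $j>m_1$. Thus $B'$ satisfies (c) with $l_k=l+m_1$. Furthermore,
\begin{equation}\label{e:peak}
 \sigma_B(a)=2^n(1-\epsilon)\sum_mmc_m\ge2^n(1-\epsilon)\Bigl(\sum_{j\le N(a)}s_j-(l+m_0)s_1\Bigr),
\end{equation}
because $\sum_mmc_m=\sum_{j\le m_1}s_{l+\max(j,m_0)}$.

By \eqref{e:antiwick}, $B$ is a superposition of the operators $k_{a+u}\otimes k_{a-u}=W_{a+u}E_0W_{a-u}^*$ with $|u|\le(1-\epsilon)^{1/(2n)}|a|/\sqrt3$. The total mass is at most $s_1N(a)$. Proposition~\ref{prop:approx} gives a real $h$ for which $\norm{T_h-B}_{S_1}$, $\|h^{(1/4)}-\sigma_B\|_\infty$ and each $q_m(h)$ tend to $0$ as $|a|\to\infty$.

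Let $\Pi$ be the projection onto the sum of the ranges of $A_1,\dots,A_{k-1}$. For fixed $f\in F^2$,
$$
 \norm{B'f}^2\le s_1^2\int_{D(a,|a|/\sqrt3)}|f|^2\,d\mu\to0\qquad\text{as }|a|\to\infty .
$$
Since $\Pi$ has finite rank, $\norm{B'-(I-\Pi)B'(I-\Pi)}_{S_1}\le2\norm{B'\Pi}_{S_1}\to0$. Now take $a_k=a$ large, $h_k=h$ and $A_k=(I-\Pi)B'(I-\Pi)$. Then (a)--(c) hold. So does (d), by \eqref{e:peak}, the divergence of $\sum s_j$, and the decay of the earlier $h_j^{(1/4)}$. This completes the induction.

By (a), $g=\sum_kh_k$ converges in $\Acal$. The orthogonal sum $A=\sum_kA_k$ converges strongly, and (c) gives $s_j(A)\le s_j$. By (b) and \eqref{e:local}, the bounded operator $A+\sum_k(T_{h_k}-A_k)$ has the same matrix coefficients on kernels as $T_g$. Hence it extends $T_g$, and $T_g-A\in S_1$. Finally, (a), (d) and \eqref{e:local} give $g^{(1/4)}(a_k)\ge h_k^{(1/4)}(a_k)-C$, so the upper limit in the theorem is at least $2^n$. It is at most $2^n$ by part (i), since $\sum_{j\le N}s_j(T_g)\le\sum_{j\le N}s_j+\norm{T_g-A}_{S_1}$.
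\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from \eqref{e:main} and $s_j(T_g)\to\norm{T_g}_{\mathrm e}$; for equality take $s_j=1$ in Theorem~\ref{thm:main}(ii).

For $(s_j)\in\ell^p$, H\"older's inequality applied to the tails gives $\sum_{j\le N}s_j=o(N^{1-1/p})$. This proves the bound in (ii). Given a positive function $\eta(r)\to0$, choose points $a_k$ such that $N_k=N(a_k)$ is an integer, $N_k^{1-1/p}\ge4^k$, and $\eta(|a_k|)\le4^{-k}$. Apply Theorem~\ref{thm:main}(ii) with $\Lambda=\{a_k\}$ and
$$
 (s_j)=\sum_k2^{-k}N_k^{-1/p}\chi_{[1,N_k]}\in\ell^p\setminus\ell^1 .
$$
Then $T_g\in S_p$ and $g^{(1/4)}(a)\ne O(\eta(|a|)|a|^{2n(1-1/p)})$.

In (iii), sufficiency follows from \eqref{e:main}, or from \cite{V}. If $X\in\mathcal I\setminus S_1$, apply Theorem~\ref{thm:main}(ii) with $s_j=s_j(X)$. By Calkin's description of ideals, $A\in\mathcal I$, and hence $T_g\in\mathcal I$.
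\end{proof}

\begin{lemma}\label{lem:beta}
We have $\sqrt\pi/2\le\beta_n\le1$.
\end{lemma}
\begin{proof}
The upper bound is Cauchy--Schwarz. For the lower bound, let $f$ be the sum of the normalized monomials of degree at most $(1+\epsilon)R^2/2$ with independent standard complex Gaussian coefficients. By \eqref{e:poisson}, $\mathbb E|\ip f{k_b}|\to\sqrt\pi/2$ uniformly for $|b|\le R$ as $R\to\infty$. Also $\mathbb E\norm f^2\sim(1+\epsilon)^nV(R)$. Take expectations in
$$
 (2\pi)^{-n}\int_{D(0,R)}|\ip f{k_b}|\,db\le\beta_n(R)\sqrt{V(R)}\norm f ,
$$
and let $R\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Sharpness in Theorem~\ref{thm:main}\textup{(iii)}]
We again construct symbols $h_k$ and points $a_k$ inductively. At stage $k$ let $\epsilon=2^{-k}$ and $\lambda=-1+\epsilon$. Put $R=(\sqrt3-\epsilon)|a|$ and $\Omega=D(2a,R)$, and let $|a|\to\infty$ along a sequence for which $\beta_n(R)\to\beta_n$. Choose a unit vector $f$ with
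$$
 \int_\Omega|\ip{k_b}f|\,db\ge(1-\epsilon)(2\pi)^n\beta_n(R)\sqrt{V(R)},
$$
and a measurable unimodular $\psi$ with $\psi(b)\ip{k_b}f\ge0$. Set
$$
 B=\Bigl(\frac{1-\lambda}{8\pi}\Bigr)^n\int_\Omega\psi(b)\,W_bE_\lambda W_a^*\,db .
$$
By \eqref{e:packet},
$$
 |\sigma_B(w)|\le\Bigl(\frac{(1-\lambda)(1+\gamma)}{8\pi}\Bigr)^n\int e^{-\gamma|w-(a+b)/2|^2}\,db=1 .
$$
Since $W_bE_\lambda W_a^*k_a=k_b$, for large $|a|$ we have
$$
 \norm{Bk_a}\ge\ip{Bk_a}f\ge(1-\epsilon)\Bigl(\frac{1-\lambda}4\Bigr)^n\beta_n(R)\sqrt{V(R)}\ge(\kappa_n-C\epsilon)|a|^n,
$$
where $C$ depends only on $n$. For $b\in\overline\Omega$ we have $|a+b|\ge|a|$. By \eqref{e:ball}, also $|a-b|\le\alpha|a+b|$ with $\alpha<1/\sqrt3$ depending only on $\epsilon$. So Proposition~\ref{prop:approx} applies with $r=|a|/2$ and a measure of mass $O(|a|^{2n})$.

Choose an integer $\rho_k>\rho_{k-1}$ (with $\rho_0=0$) such that $\rho_k\ge|a_j|$ for $j<k$ and $\sum_{j<k}|h_j^{(1/4)}(w)|\le2^{-k}$ for $|w|\ge\rho_k$. Taking $a_k=a$ large, we obtain $h_k\in\Acal$ with $h_k^{(1/4)}\in\Scal$ and
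\begin{gather*}
 q_{\rho_k}(h_k)\le2^{-k},\qquad\|h_k^{(1/4)}\|_\infty\le1+2^{-k},\\
 \norm{T_{h_k}k_{a_k}}\ge(\kappa_n-C2^{-k})|a_k|^n,\qquad\sum_{j<k}\norm{T_{h_j}}\le2^{-k}|a_k|^n .
\end{gather*}
We may also require $|a_k|\ge k$ and $\eta(|a_k|)\le k^{-2}$.

Let $g=\sum_kh_k\in\Acal$. By \eqref{e:local}, $|g^{(1/4)}(w)|\le1+C2^{-k}$ for $\rho_k\le|w|\le\rho_{k+1}$, and $\norm{T_gk_{a_k}}\ge(\kappa_n-o(1))|a_k|^n$. In view of \eqref{e:reverse}, both sides of that inequality equal $\kappa_n$.

For $g=\sum_kh_k/k$, the same estimates give $g^{(1/4)}\in C_0(\C^n)$ and $\norm{T_gk_{a_k}}\ge(\kappa_n-o(1))|a_k|^n/k$. Since $\kappa_n>0$, we get $\norm{T_gk_{a_k}}/(\eta(|a_k|)|a_k|^n)\to\infty$. Either $\re g$ or $\im g$ is then the required real symbol.
\end{proof}

\section{Radial symbols and the exponent \texorpdfstring{$2/3$}{2/3}}

Let $g(z)=G(|z|^2/2)$ be admissible. For $y\ge0$ define $F_j=F_j[G]$ by
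$$
 F_1(y)=g^{(1/4)}(a)\ \text{ if }\ \frac{|a|^2}2=y,\qquad
 F_2(y)=\frac1{\Gamma(y+n)}\int_0^\infty G(x)x^{y+n-1}e^{-x}\,dx .
$$
In polar coordinates one sees that $T_g$ is diagonal in the monomial basis, with eigenvalue $F_2(k)$ in degree $k$; compare \cite{GV}. So $T_g$ is bounded if and only if $(F_2(k))$ is bounded, and compact if and only if $F_2(k)\to0$.

Each $F_j(y)$ is the integral of $G$ against a probability density on $(0,\infty)$. Direct integration gives the Laplace transforms of these densities: for $\re s<1$,
\begin{equation}\label{e:laplace}
 F_j[e^{sx}](y)=b_j(s)e^{y\tau_j(s)},
\end{equation}
where
$$
 b_1=(1-s/2)^{-n},\quad\tau_1=\frac s{1-s/2},\qquad b_2=(1-s)^{-n},\quad\tau_2=-\log(1-s).
$$
The first two derivatives of $b_j$ and $\tau_j$ are bounded on $\re s\le1/2$. Near $s=0$ we have $\tau_j(s)=s+O(s^2)$ and
\begin{equation}\label{e:cubic}
 \tau_2(s)-\tau_1(s)=\frac{s^3}{12}+O(s^4).
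\end{equation}
Throughout this section $y$ is large and $H=y^{1/3}$. Since the $F_j$ are continuous, Theorem~\ref{thm:radial}(i) is an immediate consequence of the following comparison.

\begin{proposition}\label{prop:radial}
Suppose that $|G(x)|\le Ce^{Cx^{1/3}}$, and let $\{j,l\}=\{1,2\}$. For large $y$,
$$
 |F_j(y)|\le C'M,\qquad\text{where }M=e^{-H}+\max_{k\in\N,\ |k-y|\le y/2}|F_l(k)| .
$$
\end{proposition}
\begin{proof}
We first discard high frequencies. Let $s=H^{-2}+it$ and $\widetilde G(t)=\frac1{2\pi}\int_0^\infty G(x)e^{-sx}\,dx$. Since $Cx^{1/3}\le x/(2H^2)+C'H$, Plancherel's theorem gives $\|\widetilde G\|_{L^2(\R)}\le e^{CH}$. The $b_j$ are square integrable on this line, uniformly in $H$, and Parseval's identity gives
$$
 F_j(y')=\int_\R\widetilde G(t)b_j(s)e^{y'\tau_j(s)}\,dt .
$$
Moreover, $\re\tau_j(s)\le CH^{-2}-\delta\min(t^2,1)$. Hence, for a large fixed $L$, the part $|t|>L/H$ contributes at most $e^{-H}$ when $|y'-y|\le y/2$. Put
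$$
 \Phi_j(\zeta)=\int_{|t|\le L/H}\widetilde G(t)b_j(s)e^{(y+\zeta)\tau_j(s)}\,dt,\qquad\zeta\in\C,
$$
and define $\Phi_l$ in the same way. Then $|F_j(y)-\Phi_j(0)|\le e^{-H}$, and $|\Phi_l(k-y)|\le M$ for integers $k$ with $|k-y|\le y/2$.

Next we pass from integers to an interval. Let
$$
 \Psi(\zeta)=\int_{|t|\le L/H}\widetilde G(t)b_l(s)e^{(y+\zeta)\tau_l(s)+H^2\tau_l(s)^2/2}\,dt .
$$
On the segment of integration, $|\tau_l|\le C/H$ and $y\re\tau_l\le CH$. Thus $\Phi_l$ and $\Psi$ are entire, and they remain bounded by $e^{CH+C|\zeta|/H}$ even when their integrands are replaced by absolute values. For real $x$ and $|\tau|\le1$, Poisson summation gives
$$
 \sum_{k\in\mathbb Z}\frac{e^{-(k-x)^2/(2H^2)}}{\sqrt{2\pi}\,H}e^{k\tau}=e^{x\tau+H^2\tau^2/2}\bigl(1+O(e^{-H^2})\bigr).
$$
Therefore, for real $|\zeta|\le H^2$,
$$
 \Psi(\zeta)=\sum_{k\in\mathbb Z}\frac{e^{-(k-y-\zeta)^2/(2H^2)}}{\sqrt{2\pi}\,H}\,\Phi_l(k-y)+O(e^{CH-H^2}).
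$$
The terms with $|k-y|>y/2$ contribute $O(e^{-\delta H^4})$. Since $M\ge e^{-H}$, it follows that $|\Psi|\le3M$ on $[-H^2,H^2]$.

On the circle $|\zeta|=H^2$ we have $|\Psi|\le3Me^{CH}$. In either half-disc, the harmonic measure of the semicircle at $\zeta$ is at most $2|\zeta|/H^2$. The two-constants theorem gives $|\Psi(\zeta)|\le3Me^{C_1|\zeta|/H}$ for $|\zeta|\le H^2$. After enlarging $C_1$, this also holds for $|\zeta|\ge H^2$ by the direct bound. Cauchy's estimates on the circles $|\zeta|=mH/C_1$ now give
\begin{equation}\label{e:bernstein}
 |\Psi^{(m)}(0)|\le3M(eC_1/H)^m,\qquad m\ge0 .
\end{equation}

Finally, use $\tau=\tau_l(s)$ as a coordinate near $0$ and expand
$$
 \frac{b_j(s)}{b_l(s)}\exp\Bigl(y\bigl(\tau_j(s)-\tau_l(s)\bigr)-\frac{H^2\tau^2}2\Bigr)=\sum_{m\ge0}u_m\tau^m .
$$
Fix $\rho\ge2eC_1$ so large that $|\tau_l|\le\rho/(2H)$ on the segment of integration. By \eqref{e:cubic} and $y=H^3$, the left side is bounded on $|\tau|\le\rho/H$ independently of $y$. Thus $|u_m|\le C(H/\rho)^m$. Termwise integration gives $\Phi_j(0)=\sum_mu_m\Psi^{(m)}(0)$, and \eqref{e:bernstein} yields $|\Phi_j(0)|\le CM$.
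\end{proof}

Beyond the threshold, the cubic term in \eqref{e:cubic} produces an Airy phase.

\begin{lemma}\label{lem:airy}
Let $L\ge1$ and $\{j,l\}=\{1,2\}$. For all large $y$ there is a smooth real $G$, supported in $[y/3,2y]$, such that
$$
 |G|\le e^{C_LH},\qquad F_j[G](y)\ge L-1,\qquad\norm{F_l[G]}_\infty\le C_0,
$$
where $C_0$ is an absolute constant. The functions $F_1[G]$ and $F_2[G]$ vanish at infinity, and they tend to $0$ locally uniformly as $y\to\infty$.
\end{lemma}
\begin{proof}
All error terms may depend on $L$ and are uniform in $\xi\in[0,L]$. Define $s$ by $\tau_1(s)=i\xi/H$. Then $s=i\xi/H+O(H^{-2})$, and \eqref{e:cubic} gives $y(\tau_2(s)-\tau_1(s))=-i\xi^3/12+O(1/H)$. Let $Z$ be a standard real Gaussian variable and let $X=H^{-9/4}Z$. Put
$$
 \varrho(x)=e^{-H^{-9/2}(x-y)^2/2}=\mathbb E\,e^{iX(x-y)},\qquad G_\xi(x)=e^{sx-iy\xi/H}\varrho(x).
$$
By \eqref{e:laplace}, for both transforms,
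$$
 F_m[G_\xi](y')=\mathbb E\bigl[b_m(s+iX)\,e^{y'\tau_m(s+iX)-iXy-iy\xi/H}\bigr],\qquad m=1,2 .
$$
For $0\le y'\le3y$, Taylor's formula gives $b_m(s+iX)=1+O(1/H+|X|)$ and
$$
 y'\tau_m(s+iX)=y'\tau_m(s)+iXy'+O\bigl(H^{-1/4}|Z|+H^{-3/2}Z^2\bigr).
$$
Also $e^{y'\tau_m(s)}=O(1)$ and $\sup_{y'}\varrho(y')|y'/y-1|\to0$. Dominated convergence therefore yields
\begin{equation}\label{e:airy}
\begin{aligned}
 F_1[G_\xi](y')&=e^{i\xi(y'-y)/H}\varrho(y')+o(1),\\
 F_2[G_\xi](y')&=e^{i\xi(y'-y)/H-i\xi^3/12}\varrho(y')+o(1),
\end{aligned}
\end{equation}
uniformly for $0\le y'\le3y$.

For $|x-y|\ge y/2$ we have $|G_\xi(x)|\le\exp(Cx/H^2-H^{-3/2}|x-y|/4)$, which tends to $0$ uniformly. Multiply $G_\xi$ by a smooth cutoff with values in $[0,1]$, equal to $1$ on $[y/2,3y/2]$ and supported in $[y/3,2y]$. This preserves \eqref{e:airy}, and now $|G_\xi(x)|\le e^{CH}\chi_{[0,2y]}(x)\le e^{CH+y/2-x/4}$. Since $\tau_m(-1/4)\le-2/9$, \eqref{e:laplace} gives
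$$
 |F_m[G_\xi](y')|\le e^{CH+y/2-2y'/9}.
$$
So the transforms vanish at infinity, and \eqref{e:airy} holds uniformly for all $y'\ge0$.

Take $G=\re\int_0^LG_\xi\,d\xi$ if $j=1$, and $G=\re\int_0^Le^{i\xi^3/12}G_\xi\,d\xi$ if $j=2$. By \eqref{e:airy}, $F_j[G](y)=L+o(1)$. Van der Corput's lemma \cite[Chapter~VIII, Proposition~2]{Stein} bounds $\int_0^Le^{i(t\xi\pm\xi^3/12)}\,d\xi$ independently of $t\in\R$ and $L$, which gives the estimate for $F_l[G]$. The last assertion holds because $\varrho\to0$ locally uniformly as $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}\textup{(ii)}]
Replacing $\omega(r)$ by $\min\{\omega(r),r^{1/3}\}$, we may assume that the growth bound implies admissibility. Fix $j\in\{1,2\}$, and let $G_k$ be given by Lemma~\ref{lem:airy} with $L=k^3$ and $y=y_k$. Choose the integers $y_k>6y_{k-1}$ inductively, so large that
$$
 |G_k(|z|^2/2)|\le e^{\omega(|z|)|z|^{2/3}}
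$$
and $|F_j[G_k](y_m)|+|F_j[G_m](y_k)|\le1$ for all $m<k$. The supports of the $G_k$ are disjoint, so $G=\sum_kk^{-2}G_k$ is smooth and satisfies the same growth bound. The series $F_l[G]=\sum_kk^{-2}F_l[G_k]$ converges uniformly, and hence $F_l[G]$ vanishes at infinity. On the other hand, $F_j[G](y_k)\ge k-C$. Thus $g_j(z)=G(|z|^2/2)$ has the stated properties.
\end{proof}

\end{document}
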